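\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{discussion}{Discussion}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\zero}{\hat{0}}
\newcommand{\un}{\hat{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\uCH}{\underline{\mathrm{CH}}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\HM}{\mathrm{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RKLS}{\mathbf{RKLS}}
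\newcommand{\iLKLS}{\widehat{\mathbf{LKLS}}}

\begin{document}

\title{Non-vanishing and monotonicity in the Kazhdan--Lusztig--Stanley theory\\ of geometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coron showed that each of the operadic complexes which categorify the Kazhdan--Lusztig and inverse Kazhdan--Lusztig coefficients of a geometric lattice has at most one nonzero cohomology group. We prove the matching non-vanishing theorem: the two polynomials have the same degree, and all their coefficients up to that degree are strictly positive. This proves the ``no internal zeros'' part of conjectures of Elias--Proudfoot--Wakefield and Gao--Xie. The main step is the analogue, for both polynomials, of Kalai's product inequality for polytopes. We also extend non-negativity to relative inverse Kazhdan--Lusztig polynomials, and we show that inverse Kazhdan--Lusztig polynomials and $Z$-polynomials decrease when a matroid is replaced by a cell of a regular matroid subdivision of its polytope.
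\end{abstract}

\section{Introduction}

The Kazhdan--Lusztig--Stanley (KLS) polynomials of \cite{Stanley} include the Kazhdan--Lusztig polynomials of Coxeter groups, the $g$-polynomials of polytopes, and the Kazhdan--Lusztig polynomials of geometric lattices. This article is about the last family. We present a geometric lattice as the lattice of flats $\Lat(M)$ of a loopless matroid $M$, so that the intervals below and above a flat $F$ correspond to the restriction $M|F$ and the contraction $M/F$.

\begin{defi}[\cite{EPW}, \cite{PXY}, \cite{BV}, \cite{GX}]\label{defPQZ}
The \textit{Kazhdan--Lusztig polynomials} $P_M$ are the unique polynomials such that $P_M=1$ in rank $0$, $\deg P_M<\rk M/2$ in positive rank, and the \textit{$Z$-polynomial}
\[
Z_M(t)\coloneqq\sum_{G\in\Lat(M)}t^{\rk G}P_{M/G}(t)
\]
satisfies $Z_M(t)=t^{\rk M}Z_M(t^{-1})$. The \textit{inverse Kazhdan--Lusztig polynomials} $Q_M$ are defined by $Q_M=1$ in rank $0$ and $\sum_{G}(-1)^{\rk G}Q_{M|G}P_{M/G}=0$ in positive rank.
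\end{defi}

We write $f\preceq g$ when $g-f$ has non-negative coefficients. The inequalities $P_M\succeq 0$ and $Q_M\succeq 0$ were proved in \cite{SHT} by Hodge theory. Later, \cite{Coron} constructed subcomplexes $\RKLS_{(i)}$ and $\iLKLS_{(i)}$ of the bar construction of the Gerstenhaber operad of geometric lattices. The part of his main theorem which concerns $P_M$ and $Q_M$ reads as follows.

\begin{theo}[\cite{Coron}, Lemma 5.7 and Theorem 5.8]\label{theoCoron}
Let $\Lat=\Lat(M)$ have rank $k$ and let $0\leq i<k/2$. The complexes $\RKLS_{(i)}(\Lat)$ and $\iLKLS_{(i)}(\Lat)$ have no cohomology outside degree $i$. In degree $i$, their cohomology has dimension $[t^i]P_M$ and $[t^i]Q_M$ respectively.
\end{theo}

This is a vanishing theorem, and it does not say when the remaining group is nonzero. It was conjectured in \cite{EPW} for $P_M$, and in \cite{GX} for $Q_M$, that the coefficients form a log-concave sequence with no internal zeros. The first half of this prediction is false: \cite{ChengLiu} found matroids for which $P_M$ is not even unimodal (see \cite{Badalov} for the Tur\'an inequalities of $Q_M$). To our knowledge the second half had remained open. Our main result proves it, and turns Theorem \ref{theoCoron} into an equivalence.

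\begin{theo}[Theorem \ref{theomain}]\label{theointro}
Let $\Lat=\Lat(M)$ be a geometric lattice of rank $k\geq1$.
\begin{enumerate}[i)]
\item For every flat $F$ we have $P_{M|F}P_{M/F}\preceq P_M$ and $Q_{M|F}Q_{M/F}\preceq Q_M$.
\item The polynomials $P_M$ and $Q_M$ have the same degree $d(M)$, and their coefficients in degrees $0,\ldots,d(M)$ are strictly positive.
\item For $0\leq i<k/2$, each of the groups $H^j(\RKLS_{(i)}(\Lat))$ and $H^j(\iLKLS_{(i)}(\Lat))$ is nonzero if and only if $j=i\leq d(M)$.
\end{enumerate}
\end{theo}

Every integer $d$ with $0\leq d<k/2$ is equal to $d(M)$ for some $M$ of rank $k$ (Example \ref{exthago}). The theorem therefore lists exactly the possible vanishing patterns.

Statement i) strengthens the inequality $P_{M/F}\preceq P_M$ of \cite{SHT}, Theorem 1.4. Its counterpart for $Z$-polynomials was recently obtained in \cite{Parity}. For $g$-polynomials of polytopes, the product inequality was conjectured by Kalai and proved in \cite{BM} in the rational case and in \cite{Braden} in general. The idea of using such an inequality to exclude internal zeros also comes from polytopes (see \cite{Braden}).

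For $Q_M$, Statement i) comes from a relative form of non-negativity. The case where $S$ is the whole ground set is the inequality $Q_M\succeq0$.

\begin{theo}[Theorem \ref{theorel}]
For every subset $S$ of the ground set of $M$ we have
\[
\sum_{G\in\Lat(M),\ G\supseteq S}(-1)^{\rk M-\rk G}\,Q_{M|G}\,P_{M/G}\succeq0.
\]
\end{theo}

The last section is devoted to upper bounds. Gedeon conjectured that uniform matroids maximize the coefficients of $P_M$ and $Z_M$ for a given rank and ground set, and this has just been proved in \cite{CHM}. More generally, Conjecture 8.22 of \cite{EMPV} predicts that these polynomials decrease under rank-preserving weak maps. We consider the weak maps which come from valuated matroids. Say that $N$ is a \textit{degeneration} of $M$ if its base polytope is a cell of a regular matroid subdivision of the base polytope of $M$. Let $\Gamma_k$ be the set of non-negative linear combinations of the polynomials $t^j(1+t)^{k-2j}$, $0\leq j\leq k/2$.

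\begin{theo}[Theorem \ref{theomono}]
Let $N$ be a loopless degeneration of a matroid $M$ of rank $k\geq 1$. Then $Q_N\preceq Q_M$, $Z_M-Z_N\in\Gamma_k$, and $\deg P_N\leq\deg P_M$.
\end{theo}

Every matroid is a degeneration of a uniform matroid, so this extends and refines the theorem of \cite{CHM} on $Z$-polynomials. It falls short of the full conjecture of \cite{EMPV} in two ways. We do not treat arbitrary weak maps, and we prove $P_N\preceq P_M$ only for subdivisions with at most two maximal cells (see Discussion \ref{discP}).

\section{Reminders}\label{secrem}

Matroids are loopless unless stated otherwise, and we refer to \cite{Oxley} for matroid theory. Throughout, $M$ has ground set $E$ and rank $k\geq1$, and $\crk G\coloneqq k-\rk G$. The extreme elements of $\Lat(M)$ are $\zero=\emptyset$ and $\un=E$.

We work in the incidence algebra of $\Lat(M)$ over $\Z[t]$, with product $(fg)_{XY}=\sum_{X\leq G\leq Y}f_{XG}\,g_{GY}$ and unit $\delta$. An element $f$ with $f_{XX}=1$ for all $X$ has an inverse, given by
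\begin{equation}\label{eqinverse}
(f^{-1})_{XY}=\sum_{X=G_0<\cdots<G_n=Y}(-1)^nf_{G_0G_1}\cdots f_{G_{n-1}G_n}.
\end{equation}
Applying Definition \ref{defPQZ} to all intervals gives elements $P,Q,Z$ of this algebra. With $\zeta_{XY}\coloneqq t^{\rk[X,Y]}$ they satisfy
\begin{equation}\label{eqPQ}
Z=\zeta P,\qquad (P^{-1})_{XY}=(-1)^{\rk[X,Y]}Q_{XY},\qquad (Q^{-1})_{XY}=(-1)^{\rk[X,Y]}P_{XY}.
\end{equation}
The three polynomials are multiplicative under products of lattices (\cite{EPW}, \cite{GX}) and have non-negative coefficients (\cite{SHT}, Theorems 1.2 and 1.5). On a modular lattice we have $P=1$ on every interval (\cite{EPW}), and so $Q$ is the absolute value of the M\"obius function.

If $k=2m+1$ is odd we set $\tau(M)\coloneqq[t^m]P_M$, and if $k$ is even we set $\tau(M)\coloneqq0$. The degree bounds give
\begin{equation}\label{eqdeg}
\deg\big(Q_{M|G}P_{M/G}\big)\leq (k-2)/2\qquad\text{for }\zero<G<\un.
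\end{equation}
Hence for $k=2m+1$ the definition of $Q_M$ shows that $\tau(M)$ is also equal to $[t^m]Q_M$.

\section{Relative inverse Kazhdan--Lusztig polynomials}\label{secrel}

\subsection{First definitions}

\begin{defi}[Relative polynomial]
For $S\subseteq E$ we define
\[
Q^S_M\coloneqq\sum_{G\in\Lat(M),\ G\supseteq S}(-1)^{\crk G}Q_{M|G}P_{M/G}.
\]
For $a\in E$ we write $Q^a_M$ instead of $Q_M^{\{a\}}$, and we define the polynomial
\[
\psi^a_M(t)\coloneqq\frac{Q^a_M(t)-t^kQ^a_M(t^{-1})}{1-t}.
\]
\end{defi}

The definition of $Q^S_M$ is modelled on the relative $g$-polynomials of \cite{BM}. We have $\deg Q^a_M<k/2$ and $\psi_M^a(t)=t^{k-1}\psi_M^a(t^{-1})$. If $k=2m+1$, then \eqref{eqdeg} gives $[t^m]Q^a_M=[t^m]Q_M$, and therefore
\begin{equation}\label{eqtaupsi}
\tau(M)=[t^m]\,(1-t)\psi^a_M.
\end{equation}

\begin{ex}\label{exPG}
Let $B_r$ be the projective geometry of rank $r\geq1$ over $\mathbb{F}_2$. It is modular, and the interval below a flat of rank $i+1$ has M\"obius function $\pm2^{\binom{i+1}{2}}$. For any point $a$, the $q$-binomial theorem gives
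\[
Q^a_{B_r}=\sum_{i=0}^{r-1}(-1)^{r-1-i}\binom{r-1}{i}_{\!2}\,2^{\binom{i+1}{2}}=\prod_{i=1}^{r-1}(2^i-1)\eqqcolon b_r>0.
\]
Thus $\psi^a_{B_r}=b_r(1+t+\cdots+t^{r-1})$.
\end{ex}

Let $D_S$ be the diagonal element of the incidence algebra with entry $1$ at the flats containing $S$ and $0$ at the other flats, and put $\Pi_S\coloneqq P^{-1}D_SP$. By \eqref{eqPQ} we have
\begin{equation}\label{eqPi}
(\Pi_S)_{XY}=
\begin{cases}
0&\text{if }S\not\subseteq Y,\\
\delta_{XY}&\text{if }S\subseteq X,\\
(-1)^{\rk[X,Y]}\,Q^{S\setminus X}_{(M|Y)/X}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lemmapsi}
Let $a\in E$ and let $\bar a$ be the flat of rank $1$ containing $a$. We have
\[
Z_{M/\bar a}=\sum_{G\in\Lat(M),\ a\notin G}(-1)^{\crk G-1}\,Z_{M|G}\,\psi^a_{M/G}.
\]
\end{lemma}

\begin{proof}
By \eqref{eqPQ} we have $Z\,\Pi_{\{a\}}=\zeta D_{\{a\}}P$. By \eqref{eqPi}, the $(\zero,\un)$ entry of this identity is
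\[
Z_M+\sum_{a\notin G}(-1)^{\crk G}Z_{M|G}\,Q^a_{M/G}(t)=t\,Z_{M/\bar a}.
\]
Replace $t$ by $t^{-1}$ and multiply by $t^k$. Since $Z$-polynomials are palindromic, we get
\[
Z_M+\sum_{a\notin G}(-1)^{\crk G}Z_{M|G}\,t^{\crk G}Q^a_{M/G}(t^{-1})=Z_{M/\bar a}.
\]
Subtracting the second identity from the first and dividing by $t-1$ gives the result.
\end{proof}

\subsection{Parallel connections}

Let $M$ and $M'$ be matroids of ranks $k$ and $k'$ on ground sets $E$ and $E'$ with $E\cap E'=\{a\}$. Their \textit{parallel connection} $M\|M'$ is the matroid on $E\cup E'$ whose flats are the sets which meet $E$ in a flat of $M$ and $E'$ in a flat of $M'$. It has rank $k+k'-1$.

\begin{prop}\label{propfusion}
We have $\psi^a_{M\|M'}=\psi^a_M\,\psi^a_{M'}$.
\end{prop}

\begin{proof}
We argue by induction on $k+k'$. Put $K\coloneqq M\|M'$. The lattice $\Lat(K/\bar a)$ is the product of $\Lat(M/\bar a)$ and $\Lat(M'/\bar a)$. The flats of $K$ avoiding $a$ are the unions $G\cup G'$, where $G$ and $G'$ are flats of $M$ and $M'$ avoiding $a$. For such a flat we have
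\[
K|(G\cup G')=M|G\oplus M'|G',\qquad K/(G\cup G')=(M/G)\|(M'/G'),
\]
and in particular $\crk(G\cup G')-1=(\crk G-1)+(\crk G'-1)$.

Compare Lemma \ref{lemmapsi} for $K$ with the product of the same identities for $M$ and $M'$. The left hand sides agree because $Z$ is multiplicative. On the right hand sides, the terms indexed by $(G,G')\neq(\emptyset,\emptyset)$ agree by the induction hypothesis (there are no such terms if $k=k'=1$). So the terms indexed by $(\emptyset,\emptyset)$ agree, which is the claim.
\end{proof}

\begin{ex}\label{exthago}
The parallel connection of $2d$ copies of $B_2$ along a common point has rank $2d+1$ and $\psi^a=(1+t)^{2d}$ (for $d=0$ we take $B_1$). By \eqref{eqtaupsi}, its invariant $\tau$ is the Catalan number $\binom{2d}{d}-\binom{2d}{d-1}$, so its Kazhdan--Lusztig polynomial has degree $d$. Adding coloops produces the same polynomial in every rank $k>2d$.
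\end{ex}

\subsection{Main results about relative polynomials}

\begin{theo}\label{theorel}
For every $S\subseteq E$ we have $Q^S_M\succeq0$.
\end{theo}

\begin{proof}
Assume first that $S=\{a\}$. The idea is to turn any coefficient of $Q^a_M$ into a top coefficient, by gluing a projective geometry of suitable rank to $M$. Fix $0\leq j<k/2$, and put $r\coloneqq k-2j$ and $m\coloneqq k-1-j$. The matroid $M\|B_r$ has rank $2m+1$. Write $\psi^a_M=\sum_i\psi_it^i$. By \eqref{eqtaupsi}, Proposition \ref{propfusion} and Example \ref{exPG} we have
\[
\tau(M\|B_r)=b_r\,[t^m](1-t^r)\psi_M^a=b_r(\psi_{k-1-j}-\psi_{j-1}).
\]
Now $\psi_{k-1-j}=\psi_j$, and $\psi_j-\psi_{j-1}=[t^j]Q^a_M$ because $j<k/2$. We obtain
\[
[t^j]Q^a_M=\tau(M\|B_r)/b_r\geq0.
\]

For general $S$, call an element $f$ of the incidence algebra \textit{alternating} if $(-1)^{\rk[X,Y]}f_{XY}\succeq0$ for all $X\leq Y$. The unit is alternating, and so is any product of alternating elements. The first case, applied to the matroids $(M|Y)/X$, shows with \eqref{eqPi} that every $\Pi_{\{a\}}$ is alternating. Since $D_S=\prod_{a\in S}D_{\{a\}}$, we have $\Pi_S=\prod_{a\in S}\Pi_{\{a\}}$. Hence $\Pi_S$ is alternating, and its $(\zero,\un)$ entry is $(-1)^kQ_M^S$.
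\end{proof}

\begin{coro}\label{coroQ}
For every flat $F$ we have $Q_{M|F}Q_{M/F}\preceq Q_M$.
\end{coro}

\begin{proof}
We may assume $F\neq\zero$. The $(\zero,\un)$ entry of the identity $P^{-1}D_F=\Pi_FP^{-1}$, multiplied by $(-1)^k$, reads
\[
Q_M=\sum_{G\geq F}Q^F_{M|G}\,Q_{M/G}.
\]
Every term is non-negative by Theorem \ref{theorel}, and the term $G=F$ is $Q_{M|F}Q_{M/F}$.
\end{proof}

\section{The non-vanishing theorem}\label{secmain}

\subsection{Intersection cohomology modules}

We first list the results of \cite{Semismall} and \cite{SHT} that we need. The \textit{augmented Chow ring} $\CH(M)$ is the commutative $\Q$-algebra with generators $y_e$ ($e\in E$) and $x_G$ ($G$ a flat other than $\un$), all of degree $1$, and relations
\[
y_e=\sum_{e\notin G}x_G,\qquad y_ex_G=0\ \ (e\notin G),\qquad x_Gx_{G'}=0\ \ (G,G'\text{ incomparable}).
\]
It satisfies Poincar\'e duality with top degree $k$. The $y_e$ generate a subalgebra $\HM(M)$, the graded M\"obius algebra. For a flat $F$, the product $y_F$ of the $y_e$ over a basis of $F$ is nonzero and does not depend on the basis.

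All modules are graded and finite dimensional, so the Krull--Schmidt theorem applies. For an $\HM(M)$-module $V$ we put $\mm V\coloneqq\sum_ey_eV$, and we write $t^jV$ for $V$ with all degrees raised by $j$. We set $\uCH(M)\coloneqq\CH(M)/\mm\CH(M)$. An $\HM(M|F)$-module is viewed as an $\HM(M)$-module by letting $y_e$ act by zero for $e\notin F$.

Let $\IH(M)$ be an indecomposable direct summand of the $\HM(M)$-module $\CH(M)$ which contains $1$. It is unique up to isomorphism.

\begin{enumerate}[(A)]
\item (\cite{Semismall}, Section 2.) For each flat $F\neq\un$ there are morphisms of graded algebras
\[
\varphi^F:\CH(M)\to\CH(M|F)\otimes\uCH(M/F),\qquad\varphi_F:\CH(M)\to\CH(M/F)
\]
with the following values. Both send $x_G$ to $0$ if $G$ and $F$ are incomparable.
\[
\begin{array}{c|cccc}
 & y_e\ (e\in F)& y_e\ (e\notin F)& x_G\ (G<F)& x_G\ (G>F)\\ \hline
\varphi^F& y_e\otimes1&0&x_G\otimes1&1\otimes x_{G\setminus F}\\
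\varphi_F&0&y_e&0&x_{G\setminus F}
\end{array}
\]
The images of $x_F$ are determined by the linear relations. The map $\varphi_F$ is surjective, and its kernel is the annihilator of $y_F$.

\item (\cite{SHT}, Section 1.2.) The Hilbert series of $\IH(M)/\mm\IH(M)$ is $P_M$, and $t^k\,\IH(M)^\vee\cong\IH(M)$, where $\vee$ denotes the graded dual.

\item (\cite{SHT}, Section 8.) The Rouquier complex of $M$ is a complex of $\HM(M)$-modules which starts in cohomological degree $0$ with the map
\[
\CH(M)\to\bigoplus_{G\neq\un}t^{-1}x_G\CH(M),\qquad z\mapsto(x_Gz)_G.
\]
It is the direct sum of an acyclic complex and of the small Rouquier complex, whose term in cohomological degree $i$ is
\[
\bigoplus_{G,\,j\ :\ \crk G-2j=i}\big(t^j\,\IH(M|G)\big)^{\oplus[t^j]Q_{M/G}}.
\]
\end{enumerate}

\subsection{The product inequality}

\begin{prop}\label{propP}
For every flat $F$ we have $P_{M|F}P_{M/F}\preceq P_M$.
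\end{prop}

\begin{proof}
We may assume $\zero<F<\un$. We shall map $\IH(M)$ onto a sum of shifted copies of $\IH(M|F)$. Let $\varepsilon:\CH(M|F)\to\Q$ be the projection to degree $0$, and put
\[
\pi\coloneqq(\varepsilon\otimes\mathrm{Id})\circ\varphi^F:\CH(M)\to\uCH(M/F).
\]
By the table in (A), $\pi$ is also the reduction of $\varphi_F$ modulo $\mm$.

The annihilator of $y_F$ is compatible with direct sums of $\HM(M)$-modules. Hence, by (A), the image $A\coloneqq\varphi_F(\IH(M))$ is a direct summand of the $\HM(M/F)$-module $\CH(M/F)$. It contains $1$, so it has a summand isomorphic to $\IH(M/F)$. By (B), the Hilbert series $h$ of $\pi(\IH(M))\cong A/\mm A$ satisfies $h\succeq P_{M/F}$.

Choose homogeneous elements $v_1,\ldots,v_n\in\IH(M)$ whose images under $\pi$ form a basis of $\pi(\IH(M))$. Choose homogeneous linear forms $\lambda_i$ on $\uCH(M/F)$ with $\lambda_i(\pi v_j)=\delta_{ij}$. Fix module projections $p:\CH(M)\to\IH(M)$ and $p':\CH(M|F)\to\IH(M|F)$. We define a morphism of $\HM(M)$-modules
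\[
\rho:\IH(M)\to W\coloneqq\bigoplus_{i=1}^nt^{\deg v_i}\,\IH(M|F),\qquad v\mapsto\big((p'\otimes\lambda_i)\,\varphi^F(v)\big)_i.
\]

Let us show that $\rho$ is surjective. The formulas
\[
\theta(y_e)\coloneqq y_e,\qquad\theta(x_G)\coloneqq\sum_{G'\cap F=G}x_{G'}
\]
respect the three families of relations, so they define a morphism of algebras $\theta:\CH(M|F)\to\CH(M)$. The map
\[
\sigma:W\to\IH(M),\qquad(z_1,\ldots,z_n)\mapsto p\Big(\sum_j\theta(z_j)v_j\Big)
\]
preserves degrees and commutes with $y_e$ for $e\in F$. Thus $\rho\sigma$ is an endomorphism of the $\HM(M|F)$-module $W$.

Let $1_j$ be the element $1$ of the $j$-th summand of $W$. We have $\sigma(1_j)=v_j$, and $\varphi^F(v_j)-1\otimes\pi(v_j)$ lies in $\CH^{>0}(M|F)\otimes\uCH(M/F)$. The element $y_F$ has top degree in $\CH(M|F)$, so it annihilates $\CH^{>0}(M|F)$. It follows that $\rho\sigma(y_F1_j)=y_F1_j$, and that the elements $y_F1_j$ span $y_FW$. So $\rho\sigma$ is the identity on $y_FW$.

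By Fitting's lemma, the kernel $W_0$ of a large power of $\rho\sigma$ is a direct summand of $W$. We have $y_FW_0\subseteq W_0\cap y_FW=0$. By the Krull--Schmidt theorem, $W_0$ is isomorphic to a sum of shifted copies of $\IH(M|F)$, and $y_F$ does not annihilate $\IH(M|F)$. Hence $W_0=0$. Therefore $\rho\sigma$ is bijective and $\rho$ is surjective.

Consequently $\IH(M)/\mm\IH(M)$ surjects onto $W/\mm W$. By (B) this gives $P_M\succeq h\,P_{M|F}\succeq P_{M/F}P_{M|F}$.
\end{proof}

\subsection{Absence of internal zeros}

Proposition \ref{propP} bounds $P_M$ from below by products over a flat. The next lemma bounds $P_M$ from above by pieces of the same products, moved up by one degree.

\begin{lemma}\label{lemmagysin}
We have
\[
P_M-1\ \preceq\ t\sum_{G\,:\ \crk G\text{ odd}}\tau(M/G)\,t^{(\crk G-1)/2}\,P_{M|G}.
\]
\end{lemma}

\begin{proof}
For a flat $G$ of odd corank write $\crk G=2m_G+1$. By (C), the first differential of the small Rouquier complex has the form
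\[
\partial:\IH(M)\longrightarrow\bigoplus_{\crk G\text{ odd}}\big(t^{m_G}\,\IH(M|G)\big)^{\oplus\tau(M/G)},
\]
and its kernel is isomorphic to the common annihilator of the $x_G$ in $\CH(M)$. The $x_G$ generate the algebra $\CH(M)$, so by Poincar\'e duality this annihilator is $\CH^k(M)$. Apply the functor $V\mapsto t^kV^\vee$ to $\partial$. By (B) and the equality $k-m_G-\rk G=m_G+1$, we obtain a morphism of $\HM(M)$-modules
\[
\bigoplus_{\crk G\text{ odd}}\big(t^{m_G+1}\,\IH(M|G)\big)^{\oplus\tau(M/G)}\longrightarrow\IH(M)
\]
whose cokernel lies in degree $0$. Its reduction modulo $\mm$ is thus surjective in positive degrees. We conclude by (B) and the equality $P_M(0)=1$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{theomain}
Let $\Lat=\Lat(M)$ be a geometric lattice of rank $k\geq1$.
\begin{enumerate}[i)]
\item For every flat $F$ we have $P_{M|F}P_{M/F}\preceq P_M$ and $Q_{M|F}Q_{M/F}\preceq Q_M$.
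\item The polynomials $P_M$ and $Q_M$ have the same degree $d(M)$, and their coefficients in degrees $0,\ldots,d(M)$ are strictly positive.
\item For $0\leq i<k/2$, each of the groups $H^j(\RKLS_{(i)}(\Lat))$ and $H^j(\iLKLS_{(i)}(\Lat))$ is nonzero if and only if $j=i\leq d(M)$.
\end{enumerate}
\end{theo}

\begin{proof}
Statement i) is Proposition \ref{propP} together with Corollary \ref{coroQ}.

For Statement ii), each term of the sum in Lemma \ref{lemmagysin} satisfies
\[
\tau(M/G)\,t^{(\crk G-1)/2}\,P_{M|G}\preceq P_{M/G}P_{M|G}\preceq P_M.
\]
If $\nu$ is the number of flats of odd corank, we get
\[
[t^{i+1}]P_M\leq\nu\cdot[t^i]P_M\qquad\text{for all }i\geq0.
\]
So once a coefficient of $P_M$ vanishes, all the following ones vanish.

It remains to see that $P_M$ and $Q_M$ vanish in the same degrees. By \eqref{eqinverse} and \eqref{eqPQ}, the polynomial $Q_M$ is a signed sum of the products $P_{G_0G_1}\cdots P_{G_{n-1}G_n}$ over the chains from $\zero$ to $\un$. Iterating Statement i) shows that each of these products lies between $0$ and $P_M$ coefficientwise. Hence $[t^i]P_M=0$ implies $[t^i]Q_M=0$. The same argument with $P$ and $Q$ exchanged gives the converse.

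Statement iii) follows from Statement ii) and Theorem \ref{theoCoron}.
\end{proof}

\section{Application to degenerations of matroids}\label{secmono}

\subsection{Valuated matroids}

In this section auxiliary matroids may have loops. For $x\in\R^E$ and $G\subseteq E$ we write $x(G)\coloneqq\sum_{e\in G}x_e$, and $e_G$ is the indicator vector of $G$. The base polytope $\Delta(K)$ of a matroid $K$ on $E$ is the convex hull of the vectors $e_B$ with $B$ a basis. A set $G$ is \textit{tight} for $x\in\Delta(K)$ if $x(G)=\rk_KG$. By submodularity, tight sets are stable under union and intersection.

For a chain $G_\bullet=(G_1\subsetneq\cdots\subsetneq G_n)$ of nonempty proper subsets of $E$, the points for which every $G_i$ is tight form the base polytope of
\[
K[G_\bullet]\coloneqq K|G_1\oplus(K|G_2)/G_1\oplus\cdots\oplus K/G_n.
\]
This matroid is loopless if and only if $K$ is loopless and every $G_i$ is a flat. By the greedy algorithm, a point $x$ maximizes $w\in\R^E$ on $\Delta(K)$ if and only if all the sets $\{e:w_e\geq c\}$, $c\in\R$, are tight for $x$. In particular every face of $\Delta(K)$ has the form $\Delta(K[G_\bullet])$.

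\begin{defi}[Valuated matroid, \cite{DW}]
A \textit{valuated matroid} over $M$ is a real function $v$ on the bases of $M$ with the following property. For all bases $B,B'$ and every $e\in B'\setminus B$, there is $f\in B\setminus B'$ such that $B+e-f$ and $B'+f-e$ are bases and
\[
v(B)+v(B')\geq v(B+e-f)+v(B'+f-e).
\]
For $u\in\R^E$, the bases minimizing $v(B)-u(B)$ are the bases of a matroid $M_u$.
\end{defi}

The polytopes $\Delta(M_u)$ are the cells of the regular subdivision of $\Delta(M)$ induced by $v$, and every regular matroid subdivision arises in this way (\cite{Speyer}, Section 2). Since we may subtract a linear function from $v$, the degenerations of $M$ are exactly the matroids $M_0$. Any matroid $N$ of rank $k$ on $E$ is a degeneration of the uniform matroid, by means of $v(B)=k-\rk_NB$ (\cite{Speyer}, Section 4).

We set $P_K=Q_K=Z_K=0$ if $K$ has a loop. Each $f\in\{P,Q,Z\}$ is then \textit{valuative}: a relation $\sum_ic_i\one_{\Delta(K_i)}=0$ between indicator functions implies $\sum_ic_if_{K_i}=0$. This is proved in \cite{AS} for $P$ and $Q$, and in \cite{FS} for $Z$. The convention on loops is harmless, because by \cite{DF} it is enough to consider the relation between a polytope and the interior cells of a subdivision, and these all have the same loops.

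\subsection{Two partitions of the base polytope}

Fix a valuated matroid $v$ over $M$ such that $N\coloneqq M_0$ is loopless. For $u\in\R^E$ put $S(u)\coloneqq\{e:u_e\neq0\}$. We consider the families of sets
\begin{align*}
\Sigma^-_u&\coloneqq\{G:\emptyset\neq G\subseteq S(u)\}&&\text{for }u\leq0,\\
\Sigma^+_u&\coloneqq\{G:E\setminus S(u)\subseteq G\subsetneq E\}&&\text{for }u\geq0.
\end{align*}
Let $\Delta^\pm_u$ be the set of points $x\in\Delta(M_u)$ for which no member of $\Sigma^\pm_u$ is tight in $M_u$. Note that $\Delta_0^\pm=\Delta(N)$.

\begin{lemma}\label{lemmapartition}
For each choice of sign, only finitely many of the sets $\Delta^\pm_u$ are nonempty, and they form a partition of $\Delta(M)$.
\end{lemma}

\begin{proof}
For $x\in\Delta(M)$ let $C(x)\coloneqq\{u:x\in\Delta(M_u)\}$. This is the subdifferential at $x$ of the convex piecewise linear function on $\Delta(M)$ defined by $v$. So it is a nonempty closed convex set, stable under adding multiples of $e_E$, and it depends only on the smallest cell containing $x$. For $w\in\R^E$ and small $\epsilon>0$, the polytope $\Delta(M_{u+\epsilon w})$ is the face of $\Delta(M_u)$ on which $w$ is maximal. Hence for $u\in C(x)$ and small $\epsilon>0$ we have
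\begin{equation}\label{eqmove}
u+\epsilon w\in C(x)\iff\text{every set }\{e:w_e\geq c\}\text{ is tight for $x$ in }M_u.
\end{equation}

Let $u$ maximize $u(E)$ on $C(x)\cap\R_{\leq0}^E$. If some $G\in\Sigma^-_u$ were tight, then $u+\epsilon e_G$ would contradict maximality, by \eqref{eqmove}. So $x\in\Delta_u^-$. Conversely, suppose that $x\in\Delta^-_u$ and let $u'\in C(x)\cap\R^E_{\leq0}$. By convexity and \eqref{eqmove} with $w=u'-u$, the set $\{e:u'_e>u_e\}$ is tight. It is contained in $S(u)$, so it is empty. Thus $u$ is the greatest element of $C(x)\cap\R^E_{\leq0}$. In particular $u$ is determined by $C(x)$, which proves the lemma for the sign $-$.

For the sign $+$, let $u$ minimize $u(E)$ on $C(x)\cap\R^E_{\geq0}$. A tight $G\in\Sigma_u^+$ would give the better point $u-\epsilon e_{E\setminus G}$, so $x\in\Delta_u^+$. Conversely, if $x\in\Delta^+_u$ and $u'\in C(x)\cap\R^E_{\geq0}$, then $\{e:u'_e\geq u_e\}$ is tight and contains $E\setminus S(u)$, so it is equal to $E$. Thus $u$ is the least element of $C(x)\cap\R^E_{\geq0}$.
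\end{proof}

\begin{lemma}\label{lemmaflat}
If $u\leq0$ then $S(u)$ is a flat of $M_u$.
\end{lemma}

\begin{proof}
Let $e\notin S(u)$, and let $B$ be a basis of $M_u$ with $|B\cap S(u)|$ as large as possible. It suffices to show that $(B\cap S(u))+e$ is independent in $M_u$. This is clear if $e\in B$. Otherwise, since $N$ is loopless, we may choose a basis $B'$ of $N$ containing $e$. As $B'$ minimizes $v$, the exchange property gives $f\in B$ such that $B''\coloneqq B+e-f$ is a basis of $M$ with $v(B'')\leq v(B)$. Since $u_e=0$ we get
\[
v(B'')-u(B'')\leq v(B)-u(B)+u_f.
\]
The minimality of $v(B)-u(B)$ forces $u_f=0$. So $B''$ is a basis of $M_u$ which contains $(B\cap S(u))+e$.
\end{proof}

For a flat $F$ of a loopless matroid $K$ we put
\[
\ell_{K,F}\coloneqq\sum_{G\leq F}(Z^{-1})_{\zero G}\,Z_{G\un},
\]
computed in $\Lat(K)$. This is the local $h$-polynomial of the inclusion $[\zero,F]\subseteq\Lat(K)$ in the sense of \cite{Parity}.

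\begin{prop}\label{propformula}
Let $U^\pm$ be the finite set of those $u\neq0$ for which $\Delta_u^\pm$ is nonempty and $M_u$ is loopless. We have
\[
Q_M-Q_N=\sum_{u\in U^+}Q_{M_u}^{E\setminus S(u)},\qquad Z_M-Z_N=\sum_{u\in U^-}\ell_{M_u,S(u)}.
\]
\end{prop}

\begin{proof}
Fix a sign, and let $u$ be such that $\Delta_u^\pm$ is nonempty. Since $\emptyset$ and $E$ are always tight, they do not belong to $\Sigma^\pm_u$. For $x\in\Delta(M_u)$, the poset of tight members of $\Sigma_u^\pm$ is empty, or has a greatest element (sign $-$), or has a least element (sign $+$). The sum of $(-1)^n$ over its chains with $n\geq0$ elements is $1$ in the first case and $0$ in the other two. Therefore
\[
\one_{\Delta^\pm_u}=\sum_{G_1\subsetneq\cdots\subsetneq G_n\text{ in }\Sigma^\pm_u}(-1)^n\,\one_{\Delta(M_u[G_\bullet])}.
\]
Sum over $u$ using Lemma \ref{lemmapartition}, and apply $f\in\{Q,Z\}$, which is valuative and multiplicative. Matroids with loops contribute $0$, and $u=0$ contributes $f_N$. We get
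\[
f_M-f_N=\sum_{u\in U^\pm}\ \sum_{G_1<\cdots<G_n}(-1)^nf_{\zero G_1}f_{G_1G_2}\cdots f_{G_n\un},
\]
where the inner sum is computed in $\Lat(M_u)$ and runs over the chains of flats lying in $\Sigma_u^\pm$.

For the sign $+$, group the chains by their smallest element $G$, with $G=\un$ for the empty chain. By \eqref{eqinverse} the inner sum becomes $\sum_{G\supseteq E\setminus S(u)}f_{\zero G}(f^{-1})_{G\un}$. For $f=Q$ this is $Q^{E\setminus S(u)}_{M_u}$, by \eqref{eqPQ}.

For the sign $-$, group the chains by their largest element $G$, with $G=\zero$ for the empty chain. The inner sum becomes $\sum_{G\subseteq S(u)}(f^{-1})_{\zero G}f_{G\un}$. For $f=Z$ this is $\ell_{M_u,S(u)}$, by Lemma \ref{lemmaflat}.
\end{proof}

\subsection{Monotonicity}

It is shown in \cite{Parity} that $\ell_{K,F}$ is non-negative, palindromic and unimodal. The stronger statement below follows from the deletion formula of \cite{BV}, in the same way as $Z_M\in\Gamma_k$ is proved in \cite{FMSV}.

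\begin{lemma}\label{lemmagamma}
For every flat $F$ of a loopless matroid $K$ we have $\ell_{K,F}\in\Gamma_{\rk K}$.
\end{lemma}

\begin{proof}
In this proof $Z[K']$ denotes the $Z$-polynomial of the lattice of flats of $K'$, even if $K'$ has loops. Let $E$ be the ground set of $K$. We claim that for every $S\subseteq E$ there are polynomials $c_G\in\Gamma_{\rk K-\rk G}$, indexed by the flats $G$ of $K|S$, such that
\begin{equation}\label{eqclaim}
Z[K/X]=\sum_{G\supseteq X}Z[(K|G)/X]\,c_G\qquad\text{for all }X\subseteq S.
\end{equation}
For $S=F$, this gives $Z_{X\un}=\sum_{X\leq G\leq F}Z_{XG}c_G$ for all flats $X\leq F$. Inverting $Z$ we get $\ell_{K,F}=c_{\zero}$, so the claim implies the lemma.

In what follows, unspecified polynomials $c_G$ are zero. For $S=E$ take $c_E=1$. Next let $S=E-e$. If $e$ is a coloop, take $c_S=1+t$. If not, take $c_S=1$ and
\[
c_G=\tau\big(K/(G+e)\big)\,t^{(\rk K-\rk G)/2}
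\]
for every $G\subseteq S$ such that $G$ and $G+e$ are both flats of $K$. This monomial is zero unless $\rk K-\rk G$ is even, so it lies in $\Gamma_{\rk K-\rk G}$. If $e$ is a loop of $K/X$ or is parallel to another element of $K/X$, then no such $G$ contains $X$, and deleting $e$ does not change the lattice of flats of $K/X$. So \eqref{eqclaim} holds. Otherwise \eqref{eqclaim} is the deletion formula (\cite{BV}, Theorem 2.8) for the element $e$ in the simplification of $K/X$.

In general we use induction on $|E\setminus S|$. Choose $e\notin S$ and apply the previous case to $E-e$. Then apply the induction hypothesis to $K|G'$ and the subset $S\cap G'$, for each flat $G'$ of $K|(E-e)$. The flats of $K|(S\cap G')$ are flats of $K|S$, and $\Gamma_a\Gamma_b\subseteq\Gamma_{a+b}$. This proves the claim.
\end{proof}

\begin{theo}\label{theomono}
Let $N$ be a loopless degeneration of a matroid $M$ of rank $k\geq1$.
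\begin{enumerate}[i)]
\item We have $Q_N\preceq Q_M$ and $\deg P_N\leq\deg P_M$.
\item We have $Z_M-Z_N\in\Gamma_k$, and in particular $Z_N\preceq Z_M$.
\item If the subdivision has at most two maximal cells, then $P_N\preceq P_M$.
\end{enumerate}
\end{theo}

\begin{proof}
The inequality $Q_N\preceq Q_M$ follows from Proposition \ref{propformula} and Theorem \ref{theorel}. It gives $\deg Q_N\leq\deg Q_M$, hence $\deg P_N\leq\deg P_M$ by Theorem \ref{theomain}. Statement ii) follows from Proposition \ref{propformula} and Lemma \ref{lemmagamma}.

For Statement iii), Proposition \ref{propP} gives $P_{K[G_\bullet]}\preceq P_K$ for every matroid $K$ and every chain $G_\bullet$. In other words $P$ decreases on passing to a face, which settles the case of one maximal cell. Suppose that there are two maximal cells $\Delta(K)$ and $\Delta(K')$, with common face $\Delta(K'')$, and that $\Delta(N)$ is a face of $\Delta(K)$. By valuativity we have $P_M=P_K+(P_{K'}-P_{K''})\succeq P_K\succeq P_N$.
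\end{proof}

We close with two questions which our methods leave open.

\begin{discussion}[What about $P$ and general degenerations?]\label{discP}
The proof of Proposition \ref{propformula} also gives two formulas for $P_M-P_N$, but local terms of either kind can be negative. For $K=B_3\|B_2$ and $F$ the ground set of $B_3$, the sum $\sum_{G\leq F}(P^{-1})_{\zero G}P_{G\un}$ has linear coefficient $3-6=-3$. For $K$ obtained from $B_4$ by deleting a point, and any element $a$ of $K$, the sum $\sum_{G\ni a}P_{\zero G}(P^{-1})_{G\un}$ has linear coefficient $1-3=-2$. So the termwise argument used for $Q$ and $Z$ does not apply to $P$. We do not know whether $P_N\preceq P_M$ holds for all degenerations, nor whether Theorem \ref{theomono} extends to all rank-preserving weak maps.
\end{discussion}

\begin{discussion}[What about the value of $d(M)$?]
Theorem \ref{theomain} reduces the non-vanishing problem to the computation of one integer, which satisfies $d(M)\geq d(M|F)+d(M/F)$ and cannot increase under degeneration. It is conjectured in \cite{GPY} that $d(M)=\lfloor(k-1)/2\rfloor$ when $M$ is connected and regular. We do not prove this. By Theorem \ref{theomain}, it is equivalent to the non-vanishing of $H^i(\RKLS_{(i)})$ and $H^i(\iLKLS_{(i)})$ for all $0\leq i<k/2$ for these matroids.
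\end{discussion}

\end{document}
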